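\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\title{Binary Stable Embeddings of Sparse Vectors\\ via Sign-Preserving Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $1$-bit compressive sensing, a sparse signal is observed only through the signs of its linear measurements. Jacques, Laska, Boufounos and Baraniuk proved that Gaussian measurements give a \emph{binary $\epsilon$-stable embedding} (B$\epsilon$SE): the Hamming distance between sign vectors uniformly approximates the angle between sparse signals. We give a short proof of their theorem, with its original constants. The proof rounds each signal to a nearby point that reverses none of its measurement signs and is determined by a few rows of the matrix. Hoeffding's inequality for the remaining rows and one union bound then suffice. No covering estimate, control of sign flips, symmetrization or VC theory is needed. The conclusion is slightly stronger than the original, and the same rounding gives the guarantee for consistent reconstruction in angular form.
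\end{abstract}

\section{Introduction}
\label{sec:intro}

Compressive sensing (CS) recovers a sparse vector from a small number of linear measurements. Its $1$-bit version, proposed in~\cite{BB}, keeps only the signs
\[
A(\bs x):=\sign(\Phi\bs x)\in\{-1,1\}^M .
\]
Here $\Phi\in\Rbb^{M\times N}$ has rows $\bs\varphi_1,\dots,\bs\varphi_M$, and $\sign 0=-1$. Because $A$ ignores positive scaling, signals are taken from the set $\Sigma_K^*$ of unit vectors with at most $K$ nonzero entries, where $1\le K\le N$. Sign vectors and nonzero signals are compared by
\[
d_H(\bs a,\bs b):=\frac1M\,\big|\{i: a_i\ne b_i\}\big|,
\qquad
d_S(\bs x,\bs s):=\frac1\pi\arccos\frac{\scp{\bs x}{\bs s}}{\|\bs x\|_2\|\bs s\|_2}.
\]
The normalized angle $d_S$ obeys the triangle inequality, and $d_S(\bs x,-\bs s)=1-d_S(\bs x,\bs s)$.

The main theorem of Jacques, Laska, Boufounos and Baraniuk~\cite[Theorem~3]{JLBB} concerns matrices $\Phi\sim\mathcal N^{M\times N}(0,1)$ with independent standard Gaussian entries. It says that if
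\begin{equation}
\label{eq:M}
M\ \ge\ \tfrac{2}{\epsilon^2}\big(K\log N+2K\log\tfrac{35}{\epsilon}+\log\tfrac2\eta\big),
\end{equation}
then, with probability greater than $1-\eta$, the distances $d_H(A(\bs x),A(\bs s))$ and $d_S(\bs x,\bs s)$ differ by at most $\epsilon$ for all unit vectors whose joint support has size at most $K$. Their guarantees for noisy measurements and compressible signals rest on this result.

For one fixed pair of signals, the statement is a binomial tail bound. The difficulty is to treat all pairs at once. Rounding a signal to a fixed net may flip some of its measurement signs, however fine the net is, and most of the proof in~\cite{JLBB} is spent controlling these flips.

We avoid the flips by letting the rounding depend on $\Phi$. The vectors whose measurements weakly agree in sign with those of $\bs x$ form a polyhedral cone. We intersect this cone with a small $K$-dimensional grid cube containing $\bs x$, and take a vertex of the resulting polytope. The vertex is close to $\bs x$ and reverses no sign. It is also specified by $K$ equations, so there are few candidates for it, and each candidate is independent of all but at most $K$ rows. We can therefore apply the binomial tail bound almost as if the candidates had been fixed in advance.

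Section~\ref{sec:round} describes the rounding and relates it to earlier work. Section~\ref{sec:robust} adds the probabilistic step and states the embedding and reconstruction guarantees. Section~\ref{sec:disc} discusses the scope of the method. The two lemmas are proved where they appear, and the two theorems in the appendices. The complete proof of the main theorem consists of Section~\ref{subsec:vert}, Lemma~\ref{lem:conc} and Appendix~\ref{app:bese}.

\section{Sign-Preserving Rounding}
\label{sec:round}

\subsection{Rounding via polytope vertices}
\label{subsec:vert}

Nothing in this section is random. We write $[N]=\{1,\dots,N\}$, and $\Rbb^T$ for the space of vectors supported in $T\subset[N]$.

\begin{definition}[Labels and vertices]
A \textbf{label} is a set $T\subset[N]$ of size $K$ together with, for each $j\in T$, a choice of one of the $3M+1$ equations
\[
u_j=k/M\quad(k\in\mathbb Z,\ |k|\le M),
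\qquad\qquad
\scp{\bs\varphi_i}{\bs u}=0\quad(i\in[M]).
\]
If the $K$ chosen equations have a unique solution $\bs u\in\Rbb^T$, and it is nonzero, we call it the \textbf{vertex} of the label.
\end{definition}

Negating the integers $k$ shows that $-\bs v$ is a vertex whenever $\bs v$ is. A label records only indices, so the set of labels does not depend on $\Phi$. For every $\lambda>0$, its size $L$ satisfies
\begin{equation}
\label{eq:L}
L=\binom NK(3M+1)^K\ \le\ \frac{(4NM)^K}{K!}\ \le\ \Big(\frac{4N}{\lambda}\Big)^K e^{\lambda M},
\end{equation}
because $(\lambda M)^K/K!\le e^{\lambda M}$.

\begin{lemma}
\label{lem:round}
Let $\Phi$ be any $M\times N$ matrix with $M>K$. For every $\bs x\in\Sigma_K^*$ there is a vertex $\bs v$ such that
\[
d_S(\bs x,\bs v)\le\tfrac{K}{2M}
\qquad\text{and}\qquad
A_i(\bs x)\scp{\bs\varphi_i}{\bs v}\ge0\quad\text{for all } i\in[M].
\]
\end{lemma}

\begin{proof}
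Choose $T\supset\supp\bs x$ of size $K$, and integers $-M\le k_j<M$, so that $\bs x$ lies in the polytope
\[
\mathcal P=\Big\{\bs u\in\Rbb^T:\ \tfrac{k_j}{M}\le u_j\le\tfrac{k_j+1}{M}\ \ (j\in T),\quad A_i(\bs x)\scp{\bs\varphi_i}{\bs u}\ge0\ \ (i\in[M])\Big\}.
\]
Take $\bs v\in\mathcal P$ with as many tight constraints as possible. Their normals, restricted to $T$, span $\Rbb^T$. Otherwise, as $\mathcal P$ is bounded, we could move orthogonally to all of them until another constraint became tight.

The tight grid constraints involve distinct coordinates. Complete their normals to a basis using tight rows, and assign one of these rows to each remaining coordinate. This gives a label whose unique solution is $\bs v$. Finally, $\|\bs v-\bs x\|_2\le K/M<1$, so $\bs v\neq\bs 0$ and its angle with the unit vector $\bs x$ is at most $\arcsin(K/M)\le\pi K/(2M)$.
\end{proof}

We call such a vertex a \emph{rounding} of $\bs x$. Let
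\[
n(\bs v,\bs w):=\big|\{i:\scp{\bs\varphi_i}{\bs v}\scp{\bs\varphi_i}{\bs w}<0\}\big|
\]
count the rows that strictly separate $\bs v$ and $\bs w$. If $\bs v,\bs w$ are roundings of $\bs x,\bs s$, then a row counted by $n(\bs v,\bs w)$ has $A_i(\bs x)\ne A_i(\bs s)$, and a row counted by $n(\bs v,-\bs w)$ has $A_i(\bs x)=A_i(\bs s)$. Hence
\begin{equation}
\label{eq:transfer}
\frac{n(\bs v,\bs w)}{M}\ \le\ d_H\big(A(\bs x),A(\bs s)\big)\ \le\ 1-\frac{n(\bs v,-\bs w)}{M},
\qquad
\big|d_S(\bs x,\bs s)-d_S(\bs v,\bs w)\big|\le\frac KM .
\end{equation}
Thus a lower bound on $n$ over pairs of vertices controls the Hamming distance from both sides, for every pair of sparse signals.

\subsection{Related work}

Earlier proofs of binary embedding theorems follow two main routes. The first fixes a net and bounds the number of signs that can change near each net point. In~\cite[Lemma~3 and Appendix~D]{JLBB}, this is done by computing, in hyperspherical coordinates, a bound on the probability that a hyperplane separates two balls. Plan and Vershynin~\cite{PV} introduce a soft Hamming distance, and Oymak and Recht~\cite{OR} compare the smallest measurements of a net point with the largest measurements of a perturbation. However it is carried out, this route needs a covering bound and a separate probabilistic estimate for measurements near zero. The deterministic relation~\eqref{eq:transfer} and the count~\eqref{eq:L} replace both.

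The second route regards $d_H$ as an empirical measure on a class of wedges. Bilyk and Lacey~\cite{BL} and Spencer~\cite{Sp} bound the VC dimension of this class and invoke inequalities for empirical processes. This gives a better order of growth than~\eqref{eq:M}, with unspecified constants. For the order in~\eqref{eq:M} one could instead use the classical inequality of Vapnik and Chervonenkis~\cite{VC}. That still requires symmetrization with a second sample and a count of sign patterns, neither of which occurs here.

The ingredients of our argument have a long history. The closest precedent we know is the analysis of linear classifiers by Devroye, Gy\"orfi and Lugosi~\cite[Chapter~4]{DGL}. They consider hyperplanes through $d$ sample points in $\Rbb^d$, condition on those points, and apply Hoeffding's inequality to the rest. The same principle underlies sample compression~\cite{LW}, in whose language our grid indices are side information. Passing to a vertex of a polytope is a standard rounding device in linear programming. In $1$-bit sensing, Baccelli and O'Reilly~\cite{BO} bound the radius of one cell of a Poisson tessellation through its vertices. Matsumoto and Mazumdar~\cite{MM} place, in each ball of a fixed net, a second net with a representative of every sign pattern.

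What we add is the choice of a vertex of the sign cone \emph{intersected with a grid cube}. This makes the representative simultaneously close to the signal, compatible with its signs, and dependent on few rows. We are not aware of an earlier proof of the embedding theorem along these lines.

\section{Embedding and Reconstruction Guarantees}
\label{sec:robust}

\subsection{Binary $\epsilon$-stable embeddings via rounding}

We first recall the property introduced in~\cite{JLBB}.

\begin{definition}[B$\epsilon$SE]
For $0<\epsilon<1$, the map $A$ is a \textbf{binary $\epsilon$-stable embedding} of order $K$ when
\begin{equation}
\label{eq:bese}
\big|\,d_H\big(A(\bs x),A(\bs s)\big)-d_S(\bs x,\bs s)\,\big|\le\epsilon
\end{equation}
holds for all unit vectors $\bs x,\bs s$ with $|\supp\bs x\cup\supp\bs s|\le K$.
\end{definition}

We use two classical facts, the same two that are needed for a single pair of signals.
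\begin{enumerate}
\item[(i)] A standard Gaussian vector strictly separates fixed nonzero $\bs v,\bs w$ with probability $d_S(\bs v,\bs w)$ \cite[Lemma~3.2]{GW}. Indeed, its projection on a plane containing them has a uniform direction, and the separating directions form two sectors of angle $\pi d_S(\bs v,\bs w)$.
\item[(ii)] If $B$ is binomial with $m$ trials and success probability $p$, then $\mathbb P(B\le mp-a)\le e^{-2a^2/m}$ for all $a>0$ (Hoeffding's inequality~\cite{Ho}).
\end{enumerate}

\begin{lemma}
\label{lem:conc}
Let $\Phi\sim\mathcal N^{M\times N}(0,1)$ with $M>2K$, and let $t>0$. With probability at least $1-L^2e^{-2t^2M}$, all pairs of vertices $\bs v,\bs w$ satisfy
\[
n(\bs v,\bs w)\ \ge\ M d_S(\bs v,\bs w)-tM-2K .
\]
\end{lemma}

\begin{proof}
Fix an ordered pair of labels, and condition on a fixed set of $2K$ rows that includes every row they mention. This determines whether both labels have vertices and, if so, determines the vertices $\bs v,\bs w$. By~(i), the number of other rows that strictly separate them is binomial with $M-2K$ trials and success probability $d_S(\bs v,\bs w)$. Its mean is at least $Md_S(\bs v,\bs w)-2K$. By~(ii), it falls $tM$ or more below its mean with probability at most $e^{-2t^2M}$. A union bound over the $L^2$ pairs of labels finishes the proof.
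\end{proof}

In other words, the dependence of the vertices on $\Phi$ costs only $2K$ measurements. Appendix~\ref{app:bese} inserts Lemma~\ref{lem:conc} into~\eqref{eq:transfer} to obtain the main theorem.

\begin{theorem}
\label{thm:bese}
Let $\Phi\sim\mathcal N^{M\times N}(0,1)$, $0<\epsilon<1$ and $0<\eta\le1$. If $M$ satisfies~\eqref{eq:M}, then with probability at least $1-\eta^2/4$, inequality~\eqref{eq:bese} holds for all $\bs x,\bs s\in\Sigma_K^*$. In particular, $A$ is a B$\epsilon$SE of order $K$ with probability greater than $1-\eta$.
\end{theorem}

The last sentence is Theorem~3 of~\cite{JLBB}. (For $\epsilon\ge1$ inequality~\eqref{eq:bese} is trivial, and for $\eta=0$ no $M$ satisfies~\eqref{eq:M}.) The first conclusion is somewhat stronger, since the two signals may have different supports of size $K$. This is the form needed to compare a signal with a sparse estimate of it.

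\subsection{Consistent reconstruction}

When two signals have identical measurements, we only need the probability that \emph{no} row separates their roundings. This improves the factor $\epsilon^{-2}$ to $\epsilon^{-1}$, as shown in Appendix~\ref{app:cons}.

\begin{theorem}
\label{thm:cons}
Let $\Phi\sim\mathcal N^{M\times N}(0,1)$, $0<\epsilon<1$ and $0<\eta\le1$. If
\begin{equation}
\label{eq:M2}
M\ \ge\ \tfrac2\epsilon\big(2K\log N+4K\log\tfrac{17}{\epsilon}+\log\tfrac1\eta\big),
\end{equation}
then with probability greater than $1-\eta$, all $\bs x,\bs s\in\Sigma_K^*$ with $A(\bs x)=A(\bs s)$ satisfy $d_S(\bs x,\bs s)\le\epsilon$, and hence $\|\bs x-\bs s\|_2\le\pi\epsilon$.
\end{theorem}

This is the angular form of~\cite[Theorem~2]{JLBB}. That theorem is stated with the conclusion $\|\bs x-\bs s\|_2\le\epsilon$ under~\eqref{eq:M2}, but in that form its constant needs adjusting. To see this, take $N=K=2$, $\epsilon=1/2$, and two unit vectors at angle $\pi/6$. They are more than $1/2$ apart and have identical measurements with probability $(5/6)^M$. The Euclidean statement would make this probability $O(e^{-M/4})$, although $5/6>e^{-1/4}$. The embedding theorem is unaffected.

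\section{Discussion}
\label{sec:disc}

We have derived the B$\epsilon$SE theorem from one deterministic rounding step and the tail bound for a single pair. Before any constants are chosen, the argument gives distortion at most $t+3K/M$ with failure probability at most $L^2e^{-2t^2M}$. The exponent is the same as in Hoeffding's bound for one pair, and the prefactor is polynomial in $M$.

The Gaussian distribution entered only through fact~(i). Both theorems therefore hold for independent rows drawn from any rotation-invariant law with no atom at the origin. By rotation invariance, they also hold for signals that are sparse in any fixed orthonormal basis. These are the extensions noted in~\cite{JLBB}.

Like the original theorem, ours retains a factor $\log(1/\epsilon)$, which the multiscale arguments of~\cite{BL,OR,Sp} remove. It also does not address the general signal sets of~\cite{PV,OR}, since Lemma~\ref{lem:round} uses the fact that each signal lies in a $K$-dimensional subspace. It would be interesting to know whether compressible signals admit a comparable rounding.

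\appendix

\section{Theorem~\ref{thm:bese}: From Vertices to All Sparse Signals}
\label{app:bese}

Since $4\log35>14$, condition~\eqref{eq:M} gives $M>14K/\epsilon$, so both lemmas apply. Put $t:=\epsilon-3K/M$. Then $t\ge11\epsilon/14$, and so $t^2\ge3\epsilon^2/5$.

Suppose that the event of Lemma~\ref{lem:conc} occurs, and let $\bs v,\bs w$ be roundings of $\bs x,\bs s\in\Sigma_K^*$. Apply that lemma to $(\bs v,\bs w)$ and to $(\bs v,-\bs w)$. The first part of~\eqref{eq:transfer} becomes
\[
d_S(\bs v,\bs w)-t-\tfrac{2K}{M}\ \le\ d_H\big(A(\bs x),A(\bs s)\big)\ \le\ d_S(\bs v,\bs w)+t+\tfrac{2K}{M}.
\]
By the second part of~\eqref{eq:transfer}, the left side of~\eqref{eq:bese} is at most $t+3K/M=\epsilon$.

The event fails with probability at most $(Le^{-t^2M})^2$. Using~\eqref{eq:L} with $\lambda=\epsilon^2/10$, and then~\eqref{eq:M}, we find
\[
Le^{-t^2M}\ \le\ \Big(\frac{40N}{\epsilon^2}\Big)^Ke^{-\epsilon^2M/2}\ \le\ \Big(\frac{40}{35^2}\Big)^K\,\frac\eta2\ \le\ \frac\eta2 .
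\]
This proves the theorem. \qed

\section{Theorem~\ref{thm:cons}: Consistent Signals Are Close}
\label{app:cons}

Condition~\eqref{eq:M2} gives $M>2K/\epsilon$, so $r:=\epsilon-K/M$ lies in $(0,1)$. Suppose that $A(\bs x)=A(\bs s)$ and $d_S(\bs x,\bs s)>\epsilon$. By~\eqref{eq:transfer}, the roundings of $\bs x,\bs s$ satisfy $n(\bs v,\bs w)=0$ and $d_S(\bs v,\bs w)>r$.

Condition on $2K$ rows as in Lemma~\ref{lem:conc}. By~(i), a fixed pair of labels produces such vertices with probability at most $(1-r)^{M-2K}\le e^{3K-\epsilon M}$. We now take a union bound and use~\eqref{eq:L} with $\lambda=\epsilon/4$, the inequality $16e^{3/2}<72$, and~\eqref{eq:M2}. The failure probability is at most
\[
L^2e^{3K-\epsilon M}\ \le\ \Big(\frac{72N}{\epsilon}\Big)^{2K}e^{-\epsilon M/2}\ \le\ \Big(\frac{72\,\epsilon}{17^2}\Big)^{2K}\eta\ <\ \eta ,
\]
as required. \qed

\end{document}
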